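\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tcolorbox}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\B}{\mathbb{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\iwm}{p_{\mathit{IWM}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Beating Random Dictatorship\\ Under Constrained Weighted Binary Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study strategyproof voting on weighted binary issues when only some
combinations of decisions are feasible. Each voter holds a feasible proposal,
and the goal is to select a feasible proposal of small total weighted Hamming
distance to the voters. This setting includes Kemeny rank aggregation, judgment
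aggregation, and classification with realizable labels. The best guarantee known
for it has been the factor $2-2/n$ of \emph{random dictatorship}. Whether the
factor $2$ can be beaten is the Hamming case of a question asked by Alon,
Feldman, Procaccia and Tennenholtz in 2009.

We show that it can. For every feasible set, every common weight vector and every
$n\geq 3$, we give a strategyproof mechanism with ratio
$\frac{13}{7}-\frac{12}{7n}$. It consults three random voters and imitates their
issue-wise majority, which may itself be infeasible, by a lottery over at most
four feasible proposals. The guarantee extends to facility location in finite and
compact $\ell_1$-metrics.

We then let voters choose their own weights. Here no strategyproof mechanism has
a bounded ratio, even with two voters and no constraints. In fact, every such
mechanism does essentially no better than coin tossing on some instance in which
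one proposal almost fully satisfies both voters.
\end{abstract}

\section{Introduction}

Groups often have to settle several yes/no questions whose answers constrain one
another. A council cannot fund every project on its list. A hiring committee that
ranks $a$ above $b$ and $b$ above $c$ must rank $a$ above $c$. A classifier
trained on the labels of several experts has to come from a given class. In each
case, we would like an outcome close to the participants' opinions, chosen so
that nobody profits from misreporting.

Without constraints, \emph{issue-wise majority} (IWM) achieves both aims. It
minimizes the total disagreement, and a lie can only turn an issue against the
liar. With constraints, it may be unavailable. Suppose that a town can afford two
of three projects, and that its three councillors vote as follows:
\begin{center}
\begin{tabular}{c|ccc}
 & Project 1 & Project 2 & Project 3\\ \hline
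$v_1$ & \texttt{-1} & \texttt{+1} & \texttt{+1}\\
$v_2$ & \texttt{+1} & \texttt{-1} & \texttt{+1}\\
$v_3$ & \texttt{+1} & \texttt{+1} & \texttt{-1}
\end{tabular}
\end{center}
Every vote respects the budget, but the IWM funds all three projects. Choosing
the best feasible proposal instead is, in general, manipulable.

A safe alternative is \emph{random dictatorship}, which adopts the proposal of a
uniformly random voter. It is strategyproof, and its expected total distance is
at most $2-2/n$ times the optimum \cite{afpt,mpr}. However, it is at its worst
when agreement is easiest. Suppose that each of $n$ voters differs from a common
feasible proposal on one issue of their own. The common proposal is at distance
$1$ from everybody, while a dictator's proposal is at distance $2$ from everybody
else.

Alon, Feldman, Procaccia and Tennenholtz \cite{afpt} asked whether some
strategyproof mechanism has a ratio bounded away from $2$. They posed the
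question for networks and conjectured a negative answer, even for the circle.
Rogowski and Dziubi\'nski \cite{rd25} refuted the conjecture for the circle, with
ratio $7/4$ for odd $n$. For binary issues with an arbitrary feasible set, the
bound $2-2/n$ of Meir, Procaccia and Rosenschein \cite{mpr} has, to our
knowledge, never been improved. There was reason to doubt that it could be. If
the votes are allowed to be infeasible, then random dictatorship has ratio
$3-2/n$, and this is optimal \cite{mamr}.

\subsection{Our Contribution}

We work with the two weighting models of Baharav, Constantinescu and Wattenhofer
\cite{bcw}. Under \emph{external weights}, the importance of each issue is fixed
and common to all voters. Under \emph{internal weights}, voters report it
individually. That paper studies majority paradoxes and considers neither
incentives nor constraints. Like that paper,
we measure proposals against the IWM, counting weighted disagreement
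once by rows and once by columns. One step of our proof for internal weights uses
its \emph{swapping map}, which
exchanges two opinion vectors by negating the issues on which they differ.

\subsubsection{External weights.}
Our main result answers the question above for every feasible set. For all
$n\geq 3$, there is a strategyproof mechanism with ratio
$\frac{13}{7}-\frac{12}{7n}$ (Theorem~\ref{thm:main}). This is below $13/7$, and
it is below $2-2/n$ for every such $n$.

\textbf{Imitating an infeasible majority.} We draw a panel of three voters and
compute their best feasible proposal. We then mix this proposal with their three
reports, so that each panelist's expected distance equals their distance to the
panel's IWM plus a common surcharge. A panelist who misreports by distance
$\delta$ gains at most $2\delta$ from this lottery. Running random dictatorship
with probability $6/7$ cancels the gain.

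\textbf{From three voters to all voters.} Counting by columns shows that the
panel errs only to the extent that two voters disagree with the optimum on the
same issue. The same quantity measures how far random dictatorship stays below
its worst case, and the two effects cancel.

\textbf{Secondary implications.} We obtain strategyproof $13/7$-approximations
for Kemeny rank aggregation, for classification with shared inputs and realizable
labels, and for facility location inside any closed subset of Euclidean space.
Voters may have unequal importance. For three voters, the ratio is $9/7$ in every
compact metric space, improving on the $4/3$ in \cite{meir}.

\subsubsection{Internal weights.}
Once the weights are reported too, nothing comparable is possible. For every
strategyproof mechanism and sufficiently many issues, there are two voters who
both agree with one proposal on a $1-\varepsilon$ share of their weight, but who
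on average agree with the mechanism on at most a $\frac12+\varepsilon$ share
(Theorem~\ref{thm:internal}). Tossing a coin on each issue achieves $\frac12$, so
the bound is tight.

We do not claim that $13/7$ is the best constant under external weights, and for
$n>3$ our guarantee does not cover arbitrary networks.

\subsection{Further Related Work}

Deterministic strategyproof aggregation under constraints is very limited; see
\cite{np,dl} for interconnected issues and \cite{bs} for rankings. On a network
containing a cycle, every deterministic strategyproof mechanism has a ratio that
grows at least linearly in $n$ \cite{sv,afpt}.

The closest work on randomized mechanisms is by Meir \cite{meir}. He gives a
strategyproof rule for three agents in any metric space, which selects each
report with probability proportional to the distance between the other two. He
also observes that mechanisms selecting only reported points cannot beat $2-2/n$,
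and he proves small constant lower bounds, including for the circle. Rogowski and
Dziubi\'nski \cite{rd26} compute certified bounds for particular graphs and
numbers of agents. Barak \cite{barak} gives improved randomized mechanisms for
Euclidean space when the facility may be placed anywhere.

Several ingredients of our mechanism have precedents. The majority of three
sampled voters is used in triadic consensus \cite{gl} and sequential deliberation
\cite{fgms}. Our surcharge is modeled on Groves payments \cite{groves}. Mixing an
almost truthful rule with one that strictly punishes lies is an idea of Nissim,
Smorodinsky and Tennenholtz \cite{nst}.

Our negative result is related to Hylland's theorem that unanimous strategyproof
cardinal voting rules are random dictatorships \cite{hylland,dps}. That theorem
concerns unrestricted utilities, while ours are additive and we do not assume
unanimity. For dividing private goods between two agents, a barrier of $\frac12$
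holds for swap-dictatorial mechanisms \cite{gc,hstz}, but other mechanisms
overcome it \cite{cgg}. Our proof uses the standard symmetrization of mechanisms
\cite{gc,fm} and a pigeonhole argument over scales in the manner of James
\cite{james}.

\section{Model and Notation}\label{sec:model}

Write $[m]:=\{1,\dots,m\}$ and $\B:=\{\pm1\}$. There are $n$ voters and $t$
binary issues, and a \emph{proposal} is a vector in $\B^t$. Until
Section~\ref{sec:internal}, we assume external weights: positive numbers
$w_1,\dots,w_t$ with sum $1$, which define the distance
\[
d(p,p'):=\sum_{j\,:\,p_j\neq p'_j}w_j .
\]
A non-empty set $\X\subseteq\B^t$ of \emph{feasible} proposals is given. Voter
$i$ has a vote $v_i\in\X$. The \emph{cost} of a proposal is
$\cost(p):=\sum_{i=1}^n d(v_i,p)$.

A \emph{mechanism} maps reports in $\X^n$ to a lottery over $\X$. It is
\emph{strategyproof} if no voter can lower their expected distance to the outcome
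by misreporting, whatever the others report.\footnote{Infeasible reports can be
admitted as well, by first replacing them with a fixed feasible proposal.} It has
\emph{ratio} $\alpha$ if its expected cost under truthful reports is always at
most $\alpha\cdot\cost(c)$ for every $c\in\X$.

We use the following standard fact in both weighting models.

\begin{lemma}\label{lem:bloc}
Under a strategyproof mechanism, voters with identical preferences cannot lower
their common expected distance by misreporting together.
\end{lemma}
\begin{proof}
Change their reports one at a time. No step lowers the expected distance of the
voter who moves, and all of them have the same expected distance.
\end{proof}

\section{A Strategyproof Rule for Three Voters}\label{sec:three}

In this section, we fix a \emph{panel} of three reports $x_1,x_2,x_3\in\X$.
Throughout, $\{i,j,k\}=\{1,2,3\}$. We use only that $d$ is a metric and that the
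minimum defining $z$ below is attained.

Define the \emph{leg} of panelist $i$ by
\[
a_i:=\tfrac12\big(d(x_i,x_j)+d(x_i,x_k)-d(x_j,x_k)\big)\geq 0,
\]
so that $d(x_i,x_j)=a_i+a_j$. For binary issues, $a_i$ is the weight of the
issues on which $i$ is outvoted by the other two, that is, the distance from
$x_i$ to the panel's IWM. The \emph{excess} of a proposal $p$ is
\[
\operatorname{ex}(p):=\sum_{i=1}^3 d(x_i,p)-\sum_{i=1}^3 a_i .
\]
Let the \emph{hub} $z\in\X$ be a feasible proposal of least excess, with ties
broken arbitrarily, and let $e:=\operatorname{ex}(z)$. Since
$\operatorname{ex}(x_i)=a_i$, we have $e\leq a_i$ for all $i$. Set
\[
g_i:=\tfrac12\big(d(z,x_j)+d(z,x_k)-d(x_j,x_k)\big)\geq 0 .
\]
Expanding the definitions gives
\begin{equation}\label{eq:hub}
e=g_1+g_2+g_3,\qquad d(x_i,z)=a_i+e-2g_i .
\end{equation}

\subsection{Imitating the Issue-Wise Majority}

By \eqref{eq:hub}, the hub favors the panelists with large $g_i$. A small lie can
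change the hub, and hence the $g_i$, abruptly. We therefore mix the hub with the
reports so that the $g_i$ cancel.

Let $h:=(1/a_1+1/a_2+1/a_3)^{-1}$, with $h:=0$ if some leg is zero. The
\emph{surcharge} is $\tau:=\min\{e,h\}$.

\begin{tcolorbox}[boxsep=0mm]
\textbf{Lottery ``Equal Surcharge''}\\
If $e=0$, select $z$. Otherwise, all legs are positive. Set
$\lambda:=\sum_{i=1}^3 g_i/a_i$ and
\[
q_0:=\begin{cases}\dfrac{1-e/h}{1-\lambda}&\text{if }e<h,\\[2mm]
0&\text{if }e\geq h,\end{cases}
\qquad\qquad q_i:=\frac{\tau-q_0\,g_i}{a_i}\quad(i=1,2,3).
\]
Select $z$ with probability $q_0$, and $x_i$ with probability $q_i$.
\end{tcolorbox}

For $e=0$, we write $q_0=1$ and $q_1=q_2=q_3=0$. Then in all cases
\begin{equation}\label{eq:mass}
q_ia_i=\tau-q_0g_i,\qquad q_0e+\sum_{i=1}^3q_ia_i=3\tau .
\end{equation}
In the town example with equal weights, $a_i=e=1/3$ and $h=1/9$, so each report
is selected with probability $1/3$. If the panel's IWM is feasible, then $e=0$
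and the IWM is selected.

\begin{lemma}\label{lem:equal}
Equal Surcharge is a probability distribution, and its expected distance from
$x_i$ is exactly $a_i+\tau$.
\end{lemma}
\begin{proof}
The first assertion is clear if $e=0$. If $0<e<h$, then $g_i\leq e$ gives
$\lambda\leq e/h<1$. Hence $0<q_0\leq1$, and $q_i\geq0$ because
$\tau=e\geq q_0g_i$. The probabilities sum to $q_0(1-\lambda)+e/h=1$. If $e>0$
and $e\geq h$, then $q_i=h/a_i$, and these numbers sum to $1$.

By \eqref{eq:hub} and \eqref{eq:mass}, the expected distance from $x_i$ is
\begin{align*}
q_0(a_i+e-2g_i)+\sum_{j\neq i}q_j(a_i+a_j)
&=a_i+\Big(q_0e+\sum_{j=1}^3q_ja_j\Big)-2(q_0g_i+q_ia_i)\\
&=a_i+3\tau-2\tau .\qedhere
\end{align*}
\end{proof}

\subsection{Small Lies Bring Small Gains}

Although the lottery can jump, the expected distances in Lemma~\ref{lem:equal}
cannot. This limits what a lie can achieve.

\begin{lemma}\label{lem:gain}
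Under Equal Surcharge, a panelist with vote $v$ who reports $x$ lowers their
expected distance by at most $2\,d(v,x)$.
\end{lemma}
\begin{proof}
Say that the panelist is the first one, so $x=x_1$, and let $\delta:=d(v,x_1)$.
Unprimed quantities refer to the reported panel $(x_1,x_2,x_3)$, and primed ones
to the truthful panel $(v,x_2,x_3)$. For a proposal $p$, let
$\Delta(p):=d(v,p)-d(x_1,p)\in[-\delta,\delta]$. By Lemma~\ref{lem:equal},
telling the truth gives expected distance $a_1'+\tau'$. Lying gives
$a_1+\tau+\Ex[\Delta(y)]$, where $y$ is the outcome for the reported panel. The
gain is therefore
\[
G=(a_1'+\tau')-(a_1+\tau)-\Ex[\Delta(y)].
\]

\emph{Case 1: $e\leq h$.} Here $\tau=e$. Since $a_2+a_3=d(x_2,x_3)$,
\[
a_1+e=\min_{p\in\X}\big(d(x_1,p)+d(x_2,p)+d(x_3,p)\big)-d(x_2,x_3).
\]
Replacing $x_1$ by $v$ increases the right-hand side by at most $\delta$. Hence
$a_1'+\tau'\leq a_1'+e'\leq a_1+\tau+\delta$. As $\Ex[\Delta(y)]\geq-\delta$, we
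get $G\leq2\delta$.

\emph{Case 2: $e>h$.} Here $q_0=0$ and $q_i=h/a_i$, so
$\tau=h=\sum_iq_i^2a_i$. Moreover, $\tau'\leq h'\leq\sum_iq_i^2a_i'$. The last
inequality is trivial if $h'=0$. Otherwise, it is the Cauchy--Schwarz inequality
$1=(\sum_iq_i)^2\leq(\sum_iq_i^2a_i')(\sum_i1/a_i')$. Writing
$\Delta_i:=\Delta(x_i)$, we have $\Delta_1=\delta$ and
\[
a_1'-a_1=\frac{\Delta_2+\Delta_3}{2},\qquad
a_2'-a_2=\frac{\Delta_2-\Delta_3}{2},\qquad
a_3'-a_3=\frac{\Delta_3-\Delta_2}{2}.
\]
Substituting, and using $q_1+q_2+q_3=1$,
\begin{align*}
G&\leq\Big(\frac{1+q_1^2+q_2^2-q_3^2}{2}-q_2\Big)\Delta_2
 +\Big(\frac{1+q_1^2-q_2^2+q_3^2}{2}-q_3\Big)\Delta_3-q_1\delta\\
 &=q_1(q_1+q_3)\Delta_2+q_1(q_1+q_2)\Delta_3-q_1\delta\\
 &\leq q_1(1+q_1)\delta-q_1\delta=q_1^2\delta\leq2\delta.\qedhere
\end{align*}
\end{proof}

The \emph{panel rule} selects a uniformly random one of the three reports with
probability $6/7$, and runs Equal Surcharge with probability $1/7$.

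\begin{theorem}\label{thm:panel}
The panel rule is strategyproof.
\end{theorem}
\begin{proof}
Consider a lie at distance $\delta$ from the truth. In the first branch, it
raises the liar's expected distance by $\delta/3$. In the second, it lowers it by
at most $2\delta$, by Lemma~\ref{lem:gain}. The net increase is at least
$\frac67\cdot\frac{\delta}{3}-\frac17\cdot2\delta=0$.
\end{proof}

\section{Beating Random Dictatorship}\label{sec:main}

Our mechanism for $n\geq3$ voters draws three distinct voters uniformly at random
and applies the panel rule to their reports.

\begin{theorem}\label{thm:main}
For every feasible set, all external weights and every $n\geq3$, this mechanism
is strategyproof and has ratio $\frac{13}{7}-\frac{12}{7n}$.
\end{theorem}

The panel does not depend on the reports, so strategyproofness follows from
Theorem~\ref{thm:panel}. It remains to show that a proposal chosen for three
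voters also serves the others. This is where we use that the issues are binary.

\subsection{Counting by Rows and by Columns}

Let $\iwm\in\B^t$ be the issue-wise majority of the panel. It need not be
feasible, and it appears only in the analysis. The excess was defined by summing
over panelists. Summing over issues instead shows that it bounds the distance to
$\iwm$.

\begin{lemma}\label{lem:columns}
Every $p\in\B^t$ satisfies $d(p,\iwm)\leq\operatorname{ex}(p)$.
\end{lemma}
\begin{proof}
Let $b_j\in\{\pm1,\pm3\}$ be the sum of the three reports on issue $j$. If $p$
opposes the majority on $j$, then it disagrees there with $|b_j|$ more panelists
than $\iwm$ does. Since $a_i=d(x_i,\iwm)$,
\[
\operatorname{ex}(p)=\sum_{j\,:\,p_j\neq(\iwm)_j}w_j\,|b_j|\geq d(p,\iwm).
\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:close}
Let $y$ be the outcome of Equal Surcharge, and let $c\in\X$. Then
$\tau\leq\operatorname{ex}(c)$ and $\Ex[d(y,c)]\leq4\operatorname{ex}(c)$.
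\end{lemma}
\begin{proof}
The choice of the hub gives $\tau\leq e\leq\operatorname{ex}(c)$. By
Lemma~\ref{lem:columns}, $d(z,\iwm)\leq e$. So \eqref{eq:mass} yields
\[
\Ex[d(y,\iwm)]\leq q_0e+\sum_{i=1}^3q_ia_i=3\tau\leq3\operatorname{ex}(c).
\]
Lemma~\ref{lem:columns} also gives $d(\iwm,c)\leq\operatorname{ex}(c)$, and the
triangle inequality finishes the proof.
\end{proof}

\subsection{The Approximation Ratio}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix the votes and some $c\in\X$. For voters $i,j\in[n]$, set
\[
r_i:=d(v_i,c),\qquad
\gamma_{ij}:=\tfrac12\big(r_i+r_j-d(v_i,v_j)\big)\geq0 .
\]
Thus $\gamma_{ij}$ is the weight of the issues on which both voters disagree with
$c$. Let $A$ be the average of the $r_i$, so $\cost(c)=nA$. Let $B$ be the
average of $\gamma_{ij}$ over pairs $i\neq j$. We express the cost of both
branches in terms of $A$ and $B$.

\textbf{The first branch.} A random member of a random panel is a uniformly
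random voter. The expected cost is therefore
\begin{equation}\label{eq:rd}
\frac1n\sum_{i=1}^n\sum_{j\neq i}(r_i+r_j-2\gamma_{ij})=2(n-1)(A-B).
\end{equation}

\textbf{The second branch.} Fix a panel $\{i,j,k\}$, and let $\Gamma$ be the
excess of $c$ for this panel. The three legs sum to half the sum of the pairwise
distances, so
\[
\Gamma=\gamma_{ij}+\gamma_{ik}+\gamma_{jk}.
\]
By Lemma~\ref{lem:equal}, the expected distances of the panelists sum to
$r_i+r_j+r_k-\Gamma+3\tau$. Since $\tau\leq\Gamma$, this is at most
$r_i+r_j+r_k+2\Gamma$. By Lemma~\ref{lem:close}, every other voter $\ell$ has
expected distance at most $r_\ell+4\Gamma$. The total is at most
$nA+(4n-10)\Gamma$. Over the choice of the panel, $\Gamma$ has mean $3B$, so the
expected cost is at most
\begin{equation}\label{eq:es}
nA+(12n-30)B .
\end{equation}

\textbf{Combining the branches.} Weighting \eqref{eq:rd} by $6/7$ and
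\eqref{eq:es} by $1/7$ bounds the expected cost of the mechanism by
\[
\frac{(13n-12)A-18B}{7}\leq\Big(\frac{13}{7}-\frac{12}{7n}\Big)\cost(c).
\qedhere
\]
\end{proof}

The analysis is tight. If each voter differs from a feasible proposal $c$ on a
separate issue, then $B=0$, every panel has hub $c$, and equality holds
throughout.

\subsection{Consequences}

\textbf{Voters of unequal importance.} Suppose that the cost is
$\sum_i\pi_i\,d(v_i,p)$ for a publicly known probability vector $\pi$.

\begin{corollary}\label{cor:weighted}
Filling the three seats independently according to $\pi$ and applying the panel
rule is strategyproof and has ratio $13/7$.
\end{corollary}
\begin{proof}
A voter may now hold several seats, but cannot gain by Theorem~\ref{thm:panel}
and Lemma~\ref{lem:bloc}. Let $A:=\sum_i\pi_ir_i$ and
$B:=\sum_{i,j}\pi_i\pi_j\gamma_{ij}$, including the terms $i=j$. The first branch
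has expected cost $2(A-B)$. By Lemma~\ref{lem:close}, the second has expected
cost at most $A+4\,\Ex[\Gamma]=A+12B$. The mixture costs at most $13A/7$.
\end{proof}

\textbf{Rankings, judgments and labels.} Take one issue for each pair of
candidates, and let $\X$ be the set of linear orders. Then $d$ is the normalized
Kendall tau distance, and Theorem~\ref{thm:main} gives a strategyproof
approximation of the Kemeny rule. Taking $\X$ to be the consistent judgment sets
gives the same for the median rule of judgment aggregation. Finally, let the
issues be data points and let $\X$ be the labelings produced by a concept class.
This is classification with shared inputs and realizable labels \cite{mpr}, and
the mechanism needs one call to an empirical risk minimizer for three labelers.

\textbf{Other metric spaces.} Call a metric space an \emph{$\ell_1$-metric} if
each of its finite subsets embeds isometrically into some $\ell_1^m$. Examples
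include circles, spheres, and all subsets of Euclidean space \cite{deza}. In
facility location, the votes and the outcome are points of the space.

\begin{corollary}\label{cor:metric}
Let $\X$ be a metric space in which the sum of the distances to any three points
attains its minimum. Then the mechanism of Theorem~\ref{thm:main} is
strategyproof on $\X$. It has ratio $\frac{13}{7}-\frac{12}{7n}$ if $\X$ is an
$\ell_1$-metric or if $n=3$.
\end{corollary}
\begin{proof}
Section~\ref{sec:three} applies to $\X$ as written. For $n=3$, nobody is outside
the panel, so the proof of Theorem~\ref{thm:main} does not need
Lemma~\ref{lem:columns}.

Now let $\X$ be an $\ell_1$-metric, and fix the votes and $c$. Embed the votes,
$c$, and the hubs of all panels into $\ell_1^m$. For each coordinate and each gap
between consecutive values taken in it, create an issue recording on which side a
point lies, with the length of the gap as its weight. After scaling, these
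finitely many points form a feasible set with external weights and the same
distances. The hubs still have least excess in this set, so
Theorem~\ref{thm:main} applies.
\end{proof}

\section{Internal Weights}\label{sec:internal}

We now drop all constraints, so $\X=\B^t$, but let voter $i$ report both a vote
$v_i$ and a non-negative weight vector $w_i$ with sum $1$. The voter measures
distance using $w_i$ and may misreport either part. Tossing a fair coin on each
issue is strategyproof and gives everybody expected distance $\frac12$. In the
worst case, no mechanism does better, even when a nearly perfect compromise
exists.

\begin{theorem}\label{thm:internal}
For every $\varepsilon>0$, there is a number of issues $t$ with the following
property. For every even $n$ and every strategyproof mechanism under internal
weights, there is an instance in which some proposal is within distance
$\varepsilon$ of every voter, while the voters' average expected distance to the
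outcome is at least $\frac12-\varepsilon$.
\end{theorem}

The proof is in Appendix~\ref{app:internal}, and we describe the idea here. The
instance has two blocks of issues and two voters, each of whom puts almost all of
their weight on a different block. They disagree on both blocks. Letting each
voter decide their own block would nearly satisfy both.

After symmetrizing the mechanism, the swapping map of \cite{bcw} shows that two
voters with equal weights get an even split on every issue they disagree on. We
choose the block size so that the mechanism can do almost as well on both blocks
together as on either block alone. A sequence of misreports, each halving a
weight, then shows that the even split essentially persists when the weights are
very unequal.

\section{Conclusion and Future Work}

We showed that random dictatorship is not the best strategyproof way to aggregate
feasible votes on weighted binary issues. A panel of three achieves ratio $13/7$
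for every feasible set. This depends on the weights being public, since with
reported weights no bounded ratio is possible.

Several questions remain. (i) What is the optimal constant under external
weights? Larger panels may lower it, and the known lower bounds \cite{meir} are
far from $13/7$. (ii) Our mechanism needs an exact optimum for three voters. Can
the factor $2$ be beaten in polynomial time for rankings, using only approximate
optimization? (iii) Our proof of Theorem~\ref{thm:internal} uses exponentially
many issues in $1/\varepsilon$. It would be interesting to determine the best
guarantee for each number of issues.

\appendix

\section{Internal Weights}\label{app:internal}

In this section, we prove Theorem~\ref{thm:internal}. It suffices to treat $n=2$.
For larger even $n$, split the voters into two equal groups whose members report
identically. By Lemma~\ref{lem:bloc}, this gives a strategyproof mechanism for
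two voters.

Choose an integer $r\geq1$ such that $\rho:=2^{-r}\leq\varepsilon/2$, and set
\[
K:=4\rho^{-5},\qquad t:=2^K .
\]

\subsection{Symmetrizing the Mechanism}

We encode a voter by the \emph{type} $u:=v\odot w$, the entrywise product of the
vote and the weights, so $\|u\|_1=1$. On issues of weight zero, we let the vote
be $+1$. The voter's distance to a proposal $p$ is $(1-\ip{u}{p})/2$, and we call
$\ip{u}{p}$ the voter's \emph{utility}. Let $f(u,u')\in[-1,1]^t$ be the
expectation of the proposal selected on reports $u,u'$.

Let $\mathcal{G}$ be the group of linear maps that permute the issues and negate
some of them. Its elements preserve inner products, types and proposals. Define
\[
\bar f(u,u'):=\frac{1}{2|\mathcal{G}|}\sum_{\sigma\in\mathcal{G}}
\sigma^{-1}\big(f(\sigma u,\sigma u')+f(\sigma u',\sigma u)\big).
\]
Then $\bar f(u,u')=\bar f(u',u)$, and
$\bar f(\sigma u,\sigma u')=\sigma\bar f(u,u')$ for all $\sigma\in\mathcal{G}$.
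Since $\ip{u}{\sigma^{-1}y}=\ip{\sigma u}{y}$, every summand is strategyproof,
and hence so is $\bar f$.

The voters' total utility under $\bar f$ on $(u,u')$ is an average of their total
utilities under $f$ on the instances $(\sigma u,\sigma u')$ and
$(\sigma u',\sigma u)$. If some proposal is within $\varepsilon$ of both $u$ and
$u'$, then each of these instances has such a proposal too. So it suffices to
prove the theorem for $\bar f$.

\subsection{Choosing the Two Blocks}

For $0\leq k\leq K$, let $c_k$ be the type with entries $2^{-k}$ on the first
$2^k$ issues and $0$ elsewhere. Let
$\alpha_k:=\ip{c_k}{\bar f(c_k,c_k)}\in[-1,1]$. Since $\alpha_0-\alpha_K\leq2$,
some $k<K$ satisfies
\begin{equation}\label{eq:plateau}
\alpha_k-\alpha_{k+1}\leq\frac2K=\frac{\rho^5}{2}.
\end{equation}
Fix this $k$ and write $\alpha:=\alpha_k$. Let $I_1$ consist of the first $2^k$
issues, and $I_2$ of the next $2^k$.

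For non-zero $x\in\mathbb{R}^2$, let $u(x)$ be the type proportional to the
vector with entries $x_1$ on $I_1$, $x_2$ on $I_2$, and $0$ elsewhere. For
$b\in\{1,2\}$, let $F_b(x,y)\in[-1,1]$ be the average entry of
$\bar f(u(x),u(y))$ on $I_b$, and let $F:=(F_1,F_2)$. The first voter's utility
is $x\cdot F(x,y)/\|x\|_1$. Hence, for all non-zero $x,x',y$,
\begin{equation}\label{eq:ic}
F(x,y)=F(y,x),\qquad x\cdot F(x,y)\geq x\cdot F(x',y).
\end{equation}
Write $e_1=(1,0)$, $e_2=(0,1)$ and $\mathbf 1=(1,1)$. Exchanging the two blocks
is an element of $\mathcal{G}$, so
\[
F_1(e_1,e_1)=F_2(e_2,e_2)=\alpha,\qquad
F(\mathbf 1,\mathbf 1)=(\alpha_{k+1},\alpha_{k+1}).
\]
Set $s:=(1,\rho)$.

\begin{claim}\label{cl:top}
We have $F_b(x,y)\leq\alpha$ for all $x,y$ and $b$. Moreover,
$F_2(s,s)\geq\alpha-\rho^4$.
\end{claim}
\begin{proof}
Applying \eqref{eq:ic} once to each voter gives
$F_b(x,y)\leq F_b(e_b,y)\leq F_b(e_b,e_b)=\alpha$. In the same way,
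$s\cdot F(s,s)\geq s\cdot F(\mathbf 1,\mathbf 1)=(1+\rho)\alpha_{k+1}$. Using
$F_1(s,s)\leq\alpha$ and \eqref{eq:plateau}, we get
\[
\rho\,\big(\alpha-F_2(s,s)\big)\leq(1+\rho)(\alpha-\alpha_{k+1})\leq\rho^5 .
\qedhere
\]
\end{proof}

\subsection{The Even Split Persists}

For $\beta>0$, let $y_\beta:=(-\beta,1)$. We first apply the swapping map.

\begin{claim}\label{cl:swap}
For every $\beta>0$, we have $F_1\big((\beta,1),y_\beta\big)=0$.
\end{claim}
\begin{proof}
The two types have equal weights and disagree exactly on $I_1$. The map
$\sigma\in\mathcal{G}$ that negates $I_1$ therefore exchanges them. By the two
symmetries of $\bar f$, its value on this instance is fixed by $\sigma$, and so
it vanishes on $I_1$.
\end{proof}

We now fix the first report at $s$ and vary the second. Define
\[
\varphi(\beta):=F_1(s,y_\beta),\qquad
\psi(\beta):=\alpha-F_2(s,y_\beta),\qquad
Q(\beta):=\varphi(\beta)+\frac{\psi(\beta)}{\beta}.
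\]
Note that $y_\beta\cdot F(s,y_\beta)=\alpha-\beta\,Q(\beta)$.

\begin{claim}\label{cl:halving}
For every $\beta>0$:
\[
\text{\emph{(i)} }\ \varphi(\beta)\leq\tfrac12Q(\beta),\qquad
\text{\emph{(ii)} }\ Q(\beta)\leq\tfrac34Q(\beta/2),\qquad
\text{\emph{(iii)} }\ Q(\beta)\leq1+\rho^4/\beta .
\]
\end{claim}
\begin{proof}
(i) Consider a voter $(\beta,1)$ facing $y_\beta$. By Claims~\ref{cl:top}
and~\ref{cl:swap}, the truthful value $(\beta,1)\cdot F$ is at most $\alpha$.
Reporting $s$ gives $\beta\varphi(\beta)+\alpha-\psi(\beta)$. By \eqref{eq:ic},
$\varphi(\beta)\leq\psi(\beta)/\beta$, which is (i).

(ii) A voter $y_\beta$ facing $s$ does not gain by reporting $y_{\beta/2}$, so
\[
\alpha-\beta\,Q(\beta)\geq-\beta\,\varphi(\beta/2)+\alpha-\psi(\beta/2).
\]
Rearranging and applying (i) at $\beta/2$,
\[
Q(\beta)\leq\varphi(\beta/2)+\frac{\psi(\beta/2)}{\beta}
=\frac{\varphi(\beta/2)+Q(\beta/2)}{2}\leq\tfrac34Q(\beta/2).
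\]

(iii) The same voter does not gain by reporting $s$. By Claim~\ref{cl:top},
\[
\alpha-\beta\,Q(\beta)\geq-\beta F_1(s,s)+F_2(s,s)\geq-\beta+\alpha-\rho^4 .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:internal}]
Halving $\rho$ a total of $3r$ times gives $\rho^4$. Since $(3/4)^3<1/2$, parts
(ii) and (iii) of Claim~\ref{cl:halving} yield
\[
Q(\rho)\leq(3/4)^{3r}\,Q(\rho^4)\leq2\,(3/4)^{3r}\leq2\rho .
\]
By part (i), $\varphi(\rho)\leq\rho$.

Consider the instance with voters $x:=(1,-\rho)$ and $y_\rho=(-\rho,1)$. A voter
$s$ facing $y_\rho$ does not gain by reporting $x$, so
\[
F_1(x,y_\rho)\leq\varphi(\rho)+\rho\,\big(F_2(s,y_\rho)-F_2(x,y_\rho)\big)
\leq3\rho .
\]
The utility of voter $x$ is therefore at most $(3\rho+\rho)/(1+\rho)\leq4\rho$.
Exchanging the two blocks exchanges the two voters, so the same bound holds for
$y_\rho$. Both have expected distance at least
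$\frac12-2\rho\geq\frac12-\varepsilon$. On the other hand, the proposal with $+1$
on every issue is at distance $\rho/(1+\rho)\leq\varepsilon$ from each of them.
\end{proof}

\end{document}
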